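\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\numberwithin{equation}{section}
\title{Kushel--Tyaglov's problem and sharp Schoenberg-type inequalities
without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In this paper, we give a shorter proof of T.~Zhang's theorem on the best
constants and extremal polynomials in Schoenberg-type inequalities, for all
exponents $p>0$ and degrees $n\ge2$. The original proof depends on computer
certificates when $1<p<2$, and when $p>2$ and the degree is odd. We treat both
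ranges by hand, using one identity for divided differences.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Kushel--Tyaglov's problem and the sharp constants}
Let $P$ be a complex polynomial of degree $n\ge2$ with zeros $z_1,\dots,z_n$ and
critical points $w_1,\dots,w_{n-1}$. Put
\[
Z_p=\sum_j|z_j|^p,\qquad W_p=\sum_k|w_k|^p,\qquad c=\frac{n-2}n,
\]
and call $P$ \emph{centered} if $\sum_jz_j=0$. The inequality $W_2\le cZ_2$ for
centered $P$ was conjectured by Schoenberg \cite{Sch} and proved by Pereira
\cite{Per} and Malamud \cite{Mal}. After work on the fourth order
\cite{CN,KT}, Kushel and Tyaglov \cite{KT} asked about other orders.

\begin{prob}\label{prob}
Find the least $C_{n,p}$ such that $W_p\le C_{n,p}Z_p$ for all centered $P$ of
degree $n$.
\end{prob}

Tang \cite{Tan} settled $p=1$. Tang and Zhang \cite{TZ} settled $p=4$ and
conjectured the answer for $p>2$. Zhang \cite{Zha} then solved the whole
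problem. For negative exponents, see Holtz \cite{Hol}.

Up to a constant factor, and with $a\ne0$, call $z^{n-2}(z^2-a^2)$
\emph{sparse}, and call $(z-(n-k)a)^k(z+ka)^{n-k}$ \emph{binary of type $k$},
where $1\le k\le n/2$. Their ratios $W_p/Z_p$ are
\[
S_{n,p}=c^{p/2},\qquad
R_{n,p}(k)=\frac{(k-1)(n-k)^p+(n-k-1)k^p+(n-2k)^p}{k(n-k)^p+(n-k)k^p}.
\]
Clearly $C_{2,p}=0$. We assume $n\ge3$ in the centered case, and call $P$
\emph{extremal} if $W_p=C_{n,p}Z_p$ and $Z_p>0$. The following statements make up
Zhang's solution, and we prove all of them.

\begin{thm}\label{small}
If $0<p\le1$, then $C_{n,p}=S_{n,p}$, and the extremal polynomials are the
sparse ones.
\end{thm}

\begin{thm}\label{sub}
If $1<p<2$, then $C_{n,p}=\max\{S_{n,p},\max_kR_{n,p}(k)\}$. The extremal
polynomials are the sparse and binary ones that realize this maximum.
\end{thm}

\begin{thm}\label{super}
If $p>2$ and $n\ge4$, then $C_{n,p}=R_{n,p}(\lfloor n/2\rfloor)$, which is $c$
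for even $n$. The extremal polynomials are the binary ones of type
$\lfloor n/2\rfloor$.
\end{thm}

\begin{prop}\label{cubic}
We have $C_{n,2}=c$ and $C_{3,4}=1/9$, attained exactly for collinear zeros. For
$n=3$ and other $p>1$, the extremal polynomials are the binary ones if $2<p<4$,
and the sparse ones otherwise.
\end{prop}

Without centering, the best constant for $p\ge1$ is $(n-1)/n$, by the classical
theorem of de Bruijn and Springer \cite{BS}. The remaining range is as follows.

\begin{thm}\label{free}
For $0<p<1$ and arbitrary $P$, we have $W_p\le(1-1/n)^pZ_p$, with equality
exactly when at most one zero is nonzero.
\end{thm}

\subsection{Relation to the earlier proof}
In \cite{Zha}, Theorems~\ref{sub} and~\ref{super} require four appendices and
many computer-verified certificates. Here both follow from \eqref{pair} below,
which expresses the optimal constant through any two zeros of a real maximizer.
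The remaining numerical steps are elementary inequalities between polynomials of
degree at most three, with constants involving a few logarithms and $e^{-2}$.

Several ingredients come from \cite{Zha}, and are proved again here:
\begin{itemize}
\item the short arguments for $p\le1$, for cubics, and for passing to real zeros;
\item the function $g$ of Section~\ref{s3}, and Lemma~\ref{one};
\item for $1<p<2$, the variation of the two extreme zeros, the comparison with a
two-point measure and its convexity in $t^2$, the lower bound in
\eqref{lattice}, and the use of Descartes' rule.
\end{itemize}
The simplification has two sources. For $1<p<2$, monotonicity in the smallest
zero (Lemma~\ref{mono}) and a differential inequality (Lemma~\ref{ode}) remove
the need to locate the best binary polynomial or to analyze Radau measures. For
$p>2$, identity \eqref{pair} and a gap between the zeros (Lemma~\ref{gap})
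replace the logarithmic and block-majorization comparisons. The majorization
theorems and the complex-analytic proof of Schoenberg's inequality in \cite{Zha}
are separate results, which we neither use nor reprove.

\subsection{Organization of this paper}
Section~\ref{s2} treats $p\le1$. Section~\ref{s3} passes to real zeros and
derives the basic identities. Sections~\ref{s4} and~\ref{s5} prove
Theorems~\ref{sub} and~\ref{super}, and their notation is local.

\section{Proof of Theorems~\ref{small} and~\ref{free}}\label{s2}

Let $\Pi$ be the orthogonal projection onto $(1,\dots,1)^\perp$, put
$v_j=\Pi e_j$, and let $A=\sum_jz_jv_jv_j^T$ be the compression of $\diag(z_j)$
to this hyperplane. By the cofactor formula, $\det(z-A)=P'(z)/n$ for monic $P$
(see \cite{Per,Mal}). If $P$ is centered and $\mathbf z$ is its column of zeros,
then
\[
\tr A^*A=cZ_2,\qquad
A^*A-AA^*=(\mathbf z\mathbf z^*-\bar{\mathbf z}\mathbf z^T)/n .
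\]
So $A$ is normal exactly when the zeros are collinear, and Schur
triangularization gives $W_2\le cZ_2$, with equality exactly in that case.

Write $v_I=\bigwedge_{i\in I}v_i$ and $z_I=\prod_{i\in I}z_i$. Then
$\bigwedge^kA=\sum_{|I|=k}z_Iv_Iv_I^T$ and $\|v_I\|^2=1-k/n$. The trace norm
bounds the sum of the moduli of the eigenvalues. This gives Malamud's inequality
for the elementary symmetric functions $\sigma_k$:
\begin{equation}\label{ek}
\sigma_k(|w|)\le(1-k/n)\,\sigma_k(|z|).
\end{equation}

For centered $P$, the case $k=2$ and $W_2\le cZ_2$ give $W_1\le\sqrt c\,Z_1$. If
equality holds, the zeros are real after a rotation, and the trace-norm triangle
inequality for $\bigwedge^2A$ is an equality. Hence $v_I\perp v_J$ whenever
$z_Iz_J<0$. Since $\langle v_i\wedge v_j,v_i\wedge v_l\rangle=-1/n$ for distinct
$i,j,l$, at most two zeros are nonzero. This settles $p=1$.

Now let $p<1$, and put $\lambda=\sqrt c$ in the centered case and $\lambda=1-1/n$
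in general. By \eqref{ek}, Bernoulli's inequality and the case $p=1$, we have
$\sigma_k(|w|)\le\lambda^k\sigma_k(|z|)$ for all $k$. Hence
\[
\sum_k\log(1+\tau|w_k|)\le\sum_j\log(1+\tau\lambda|z_j|),\qquad\tau>0 .
\]
Integration against $\tau^{-p-1}d\tau$ gives $W_p\le\lambda^pZ_p$. The inequality
is strict if $\sigma_3(|z|)>0$ in the centered case, or $\sigma_2(|z|)>0$ in
general. The remaining polynomials give equality. \qed

\section{Real maximizers and proof of Proposition~\ref{cubic}}\label{s3}

From now on $p>1$ and $P$ is centered.

\begin{lem}
The best constants for real and complex zeros agree, and every extremal
polynomial has collinear zeros.
\end{lem}
\begin{proof}
Let $C$ be the best constant for real zeros. In a Schur basis of $A$, the
Hermitian part $A_\theta$ of $e^{i\theta}A$ has diagonal $\Re(e^{i\theta}w_k)$.
It is also the compression belonging to the zeros $\Re(e^{i\theta}z_j)$. By
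Jensen's inequality,
\[
\sum_k|\Re(e^{i\theta}w_k)|^p\le\tr|A_\theta|^p\le C\sum_j|\Re(e^{i\theta}z_j)|^p .
\]
Averaging over $\theta$ gives $W_p\le CZ_p$. In case of equality, strict
convexity makes every $A_\theta$ diagonal, so $A$ is normal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cubic}]
The case $p=2$ was proved above. For real cubics with $Z_2=1$, the value of $W_p$
is fixed, and the squares $u_j$ of the zeros solve $u^3-u^2+u/4=\pi_0$. Here
$\pi_0$ runs from $0$ (sparse) to $1/54$ (binary). In between, $dZ_p/d\pi_0$ is
$p/2$ times the second divided difference of $u^{p/2-1}$ at $u_1,u_2,u_3$. This
is negative for $2<p<4$, zero for $p=2,4$, and positive otherwise.
\end{proof}

For the rest of the paper, let $n\ge4$ and $p\ne2$. By compactness there is a
real maximizer $x_1\le\dots\le x_n$ of $W_p/Z_p$; fix any one. Put
\[
q=p-1,\qquad h(x)=\sgn(x)|x|^q,\qquad C=C_{n,p},\qquad\kappa=n(1-C).
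\]
Square brackets denote divided differences. Let $G(z)=n^{-1}\sum_j(z-x_j)^{-1}$.
Partial fractions give
\[
z-\frac1{G(z)}=\int\frac{d\rho(\xi)}{z-\xi},
\]
where $\rho$ is positive, has one atom between any two consecutive distinct
zeros, and has mass $Z_2/n$. In particular,
\begin{equation}\label{rho}
\int\frac{d\rho(\xi)}{x_j-\xi}=x_j .
\end{equation}

\begin{lem}\label{EL}
The function $g(x)=\int h[x,x,\xi]\,d\rho(\xi)-(p-\kappa)h(x)$ takes the same
value at all nonzero $x_j$, and at all $x_j$ if $p>2$. For two such zeros $u<v$,
the signed measure $d\nu_{u,v}=d\rho/((\xi-u)(v-\xi))$ has mass $1$ and mean
$u+v$, and
\begin{equation}\label{pair}
\kappa\,h[u,v]=\int\bigl(h[u,\xi]+h[\xi,v]\bigr)\,d\nu_{u,v}(\xi).
\end{equation}
\end{lem}
\begin{proof}
The Schur complement formula gives
\[
\langle(z-A)^{-1}v_j,v_j\rangle=\frac1{z-x_j}-\frac1{nG(z)(z-x_j)^2}.
\]
So the spectral measure of $v_j$ is $d\rho/(n(\xi-x_j)^2)$ plus an atom at $x_j$,
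and its total mass is $1-1/n$. Since
$\partial_jW_p=p\langle h(A)v_j,v_j\rangle$, we obtain
\[
\frac np\,\partial_j(W_p-CZ_p)
=(\kappa-1)h(x_j)+\int\frac{h[x_j,\xi]}{\xi-x_j}\,d\rho=g(x_j),
\]
using \eqref{rho} and $xh'=qh$. At a constrained maximum these partial
derivatives coincide.

The mass and mean of $\nu_{u,v}$ follow from \eqref{rho}. Let $N$ be the
integrand in \eqref{pair} and $\ell$ its affine interpolant at $u,v$. Then
$\ell(u+v)=p\,h[u,v]$ and
\begin{equation}\label{chord}
N(\xi)-\ell(\xi)=-(\xi-u)(v-\xi)\,\frac{h[v,v,\xi]-h[u,u,\xi]}{v-u}.
\end{equation}
Integrate this against $\nu_{u,v}$ and use $g(u)=g(v)$.
\end{proof}

After a reflection, write $x_1=-a$ and $x_n=b$ with $0<a\le b$. Then
$\nu=\nu_{-a,b}$ is a probability measure on $(-a,b)$ with mean $b-a$, and
\begin{equation}\label{var}
\Var\nu=ab-\frac{Z_2}n=\frac1n\sum_j(b-x_j)(x_j+a).
\end{equation}
Thus $\Var\nu=0$ exactly when the maximizer is binary. For $0<r\le1$, put
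\begin{equation}\label{H}
H(r)=\frac{h[-r,1-r]+h[1-r,1]}{h[-r,1]}=1+r+\frac{(1-r^2)\,h[1-r,1]}{1+r^q}.
\end{equation}
With $r_k=k/(n-k)$, we have $R_{n,p}(k)=1-H(r_k)/n$. Hence
\begin{equation}\label{upper}
\kappa\le H(r_k),\qquad 1\le k\le n/2 .
\end{equation}

We need one more form of \eqref{pair}. Scale so that $a=1-t$ and $b=1+t$.
Centering gives $0\le t\le c$, and $t=c$ only for the binary polynomial of type
$1$. Put $f=(e_n-e_1)/\sqrt2$ and $\tilde f=\Pi(e_n+e_1)/\sqrt2$. Then
$(A-t)f=\tilde f$ and $v_nv_n^T-v_1v_1^T=f\tilde f^T+\tilde ff^T$. Let $\mu$ be
the spectral measure of $A-t$ at $f$, a probability measure on $[-1,1]$. The
equality of the first and last partial derivatives, and a direct calculation of
$\langle f,\tilde f\rangle$, $\|\tilde f\|^2$ and
$\langle(A-t)\tilde f,\tilde f\rangle$, give
\begin{equation}\label{mu}
C\,h[-a,b]=\int y\,h(t+y)\,d\mu,\qquad
\int(y,y^2,y^3)\,d\mu=\bigl(0,\,c,\,-(1-c)t\bigr).
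\end{equation}

\section{Proof of Theorem~\ref{sub}}\label{s4}

Here $0<q<1$, and we put $\alpha=1-q$. We must show that the maximizer is sparse
or binary. The condition $h'(r)>h[-r,1]$ is equivalent to $r^\alpha+\alpha r<q$,
so it defines an interval $0<r<a_q$. Since $r^\alpha\ge1+\alpha\log r$, it
implies $1+r+\log r<0$. Hence $a_q<0.28$.

\subsection{The case $a/b\ge a_q$}
We use \eqref{mu}. Define $y_\pm>0$ by $y_+y_-=c$ and $y_--y_+=(1-c)t/c$. The
probability measure on $\{-y_-,y_+\}$ with mean zero has the same first three
moments as $\mu$. Since $(1-y_-)(1+y_+)=(1-c)(1-t/c)\ge0$, we have
$\frac12\le c\le y_+\le y_-\le1$ and $y_-\ge\sqrt c$.

Put $u=y_--t>0$, $v=y_++t$ and $\sigma=u+v$. Then $\sigma\ge2\sqrt c$ and
$v-u=(3c-1)t/c$. As $(3c-1)^2\le4c^3$, it follows that $a/b\le u/v\le1$. By
homogeneity,
\[
0\le X_u:=h[-u,v]-h'(u)\le X_v:=h[-u,v]-h'(v).
\]

\step{Step 1: A cubic majorant.}
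Let $\ell_\pm$ be the tangents to $h(t+y)$ at $y=\pm y_\pm$. Concavity gives
$h(t+y)\le\ell_+(y)$ for $y\ge0$. Also $h(t+y)\ge\ell_-(y)$ for $y\le0$, because
$h$ is convex on the negative axis and concave on $[0,v]$, and $X_u\ge0$. Thus
$yh(t+y)\le y\ell_\pm(y)$ for $\pm y\ge0$.

Let $K$ be the cubic Hermite interpolant of $yh(t+y)$ at the two nodes. Write
$K-y\ell_\pm=(y\mp y_\pm)^2\lambda_\pm$, with $\lambda_\pm$ affine. The
interpolation conditions give
\begin{align*}
\sigma\lambda_+(-y_-)&=y_-X_v,&
\sigma^2\lambda_+(1)&=(y_-^2-y_+)X_v+y_-(1+y_-)X_u,\\
\sigma\lambda_-(y_+)&=y_+X_u,&
\sigma^2\lambda_-(-1)&=(y_+^2-y_-)X_u+y_+(1+y_+)X_v .
\end{align*}
We have $\lambda_-(-1)\ge0$, since $X_v\ge X_u$ and $y_--y_+\le\frac12\le2y_+^2$.

If $y_+\le y_-^2$, then clearly $\lambda_+(1)\ge0$. Otherwise $y_-<c^{1/3}$, so
$t<c^{4/3}/(1+c^{1/3}+c^{2/3})<1/3$ and $u/v>1/2$. Then
$h'(u/v)\le(1-\alpha)2^\alpha\le(2/e)^\alpha\le1-\alpha/4$, while
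$h[-u/v,1]\ge1$. Hence $X_u\ge X_v/4$. Since
$y_+-y_-^2\le y_-(1-y_-)\le y_-(1+y_-)/4$, again $\lambda_+(1)\ge0$.

Therefore $K\ge yh(t+y)$ on $[-1,1]$, and \eqref{mu} gives
\[
C\le\Psi(t):=c\,\frac{h[-u,v]}{h[-a,b]},\qquad
\Psi(0)=S_{n,p},\quad\Psi(c)=R_{n,p}(1).
\]

\step{Step 2: Convexity in $t^2$.}
The function
$\phi(\tau)=-\log\frac12\bigl((1+\sqrt\tau)^q+(1-\sqrt\tau)^q\bigr)$ has
nonnegative Taylor coefficients. With $\tau=t^2$, $\eta=(1-c)^2/(4c^3)$ and
$\vartheta=(3c-1)^2/(4c^3)\le1$,
\[
\log\frac{\Psi(t)}{S_{n,p}}=-\frac\alpha2\log(1+\eta\tau)+\phi(\tau)
-\phi\Bigl(\frac{\vartheta\tau}{1+\eta\tau}\Bigr).
\]
The second derivative of $(\tau/(1+\eta\tau))^j$ is at most that of $\tau^j$. So
the right side is strictly convex in $\tau$. Since $C\ge\max\{\Psi(0),\Psi(c)\}$,
either $t=c$, or $t=0$ and $C=S_{n,p}$.

In the first case the maximizer is binary. In the second,
$\int|y|^pd\mu=c^{p/2}$ forces $y^2=c$ almost everywhere, so $A^2f=cf$. But
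$A^2f=f-(\sqrt2/n)x$, where $x=(x_j)$. Hence the maximizer is sparse.

\subsection{Estimates for $a/b<a_q$}
Now scale so that $b=1$. In this subsection $a$ is any number in $(0,a_q)$, and
$L=1+a$, $m=1-a$. Define the odd function $T$ by $h(x)=x+\alpha T(x)$. On $(0,1]$,
\begin{equation}\label{T}
x\log\tfrac1x\le T(x)\le1-x,\qquad xT'(x)=qT(x)-x\le e^{-2},\qquad
T''(x)=-qx^{q-2},
\end{equation}
and $T'''$ is positive and decreasing. The bound $e^{-2}$ holds because the
maximum of $xT'(x)$ is $q^{(1+q)/(1-q)}$. On $[0.72,1]$ we have
$q\le-T''\le1.4$. As $T'(1)=-1$, it follows that
\begin{equation}\label{T2}
-1\le T'(x)<0,\qquad T[x,1]\le-1+0.7(1-x)\le-0.8\qquad(m\le x\le1).
\end{equation}
We write $T=T(a)$, $\zeta=T'(a)$ and $h'=h'(a)=1+\alpha\zeta$ when no argument is
shown. The condition $a<a_q$ says that $\zeta>T/L$.

For a probability measure $\nu'$ on $[-a,1]$ with mean $m$, let $\mathcal K(\nu')$
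be the value of $\kappa$ that \eqref{pair} would assign to it. With
$M(\xi)=T[-a,\xi]+T[\xi,1]$,
\begin{equation}\label{K}
\mathcal K(\nu')=H(a)+\frac{\alpha L}{1+a^q}\Bigl(\int M\,d\nu'-M(m)\Bigr).
\end{equation}
The measure on $\{-a,1\}$ has variance $a$ and $\mathcal K=p$. For
$0<\varepsilon\le a$, let $H(a,\varepsilon)$ be the value for the measure on
$\{-a,1-\varepsilon\}$. Thus $H(a,a)=H(a)$.

\begin{lem}\label{minor}
Let $m\le x<1$, and let $Q$ be the polynomial of degree at most two that is
tangent to $M$ at $x$ and has $\xi^2$-coefficient $E$. Suppose that
$0\le E\le\min\{M[x,x,-a],M[x,x,1]\}$, or that $E=\min\{0,M[x,x,-a]\}$. Then
$Q<M$ on $(-a,1)\setminus\{x\}$.
\end{lem}
\begin{proof}
In both cases $Q(-a)\le M(-a)$. For $-a<\xi\le0$,
\[
L\,M[-a,\xi]=(1-\xi)T[-a,-a,\xi]+T[\xi,1]-\zeta
\ge\frac{h'}{2a}-\zeta\ge\frac{1/2-e^{-2}}a>L .
\]
So $Q<M$ on $(-a,0]$, provided that $Q'<1$ there. If $E\ge0$, then
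$Q'\le M'(x)=T[-a,x,x]+T[x,x,1]<0$. If $E<0$, then
$Q'\le Q'(-a)=2M[-a,x]-M'(x)$, and this equals
\[
\frac{3T[-a,x]-2\zeta-2T/L+2T[x,1]-T'(x)}{a+x}-T[x,x,1].
\]
Here $T[-a,x]\le T+a$ and $2\zeta+2T/L\ge3T$. By \eqref{T2}, the expression is at
most $(0.84-1.6+1)+0.7<1$.

For $\xi>0$, the function $(1-\xi)(a+\xi)(M-Q)$ has the form
\[
c_0+\frac m\alpha\,\xi^q+c_1\xi-\frac2\alpha\,\xi^{q+1}+c_2\xi^2+c_3\xi^3+E\xi^4,
\qquad c_0>0 .
\]
Descartes' rule for real exponents \cite[Part V, Problem 77]{PS} bounds the
number of its positive zeros, with multiplicity, by the number of sign changes of
its coefficients. This is at most three if $E\le0$, and at most four if $E>0$.
There is a double zero at $x$ and a zero at $1$. If $E>0$, the derivative at $1$
is nonpositive and the function tends to $+\infty$, so there is a fourth zero in
$[1,\infty)$. Hence the zero at $x$ is exactly double, and it is the only one in
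$(0,1)$.
\end{proof}

\begin{lem}\label{mono}
The function $H(a,\varepsilon)$ is strictly increasing in
$a\in[\varepsilon,a_q)$.
\end{lem}
\begin{proof}
Put $x=1-\varepsilon$ and $\Theta(a)=T[x,1,1]-T[-a,-a,x]$. By \eqref{chord},
\[
H(a,\varepsilon)=p-\frac{\alpha\varepsilon\,\Theta(a)}{1+a^q}.
\]
We have $T[-a,-a,x]=(T[-a,x]-\zeta)/(a+x)\le T+a-T/L\le\frac12$. Therefore
$\Theta\ge-1.2$ and
\[
\Theta'(a)=\frac{2T[-a,-a,x]-h'/a}{a+x}\le-2h' .
\]
It follows that $(1+a^q)\Theta'-h'\Theta<0$.
\end{proof}

Put $B=B(a)=\zeta-T-T(m)$, and
\[
U=-T[-a,m,m]=1+T+(\alpha-a)T(m)/m,\qquad V=-T[m,m,1].
\]
By \eqref{T} and \eqref{T2}, $1\le U\le2$ and $q/2\le V\le0.7$. The recursion for
divided differences gives
\begin{equation}\label{E}
E_-:=L\,M[m,m,-a]=LB-aU-V,\qquad E_+:=L\,M[m,m,1]=U-V+L\,T[m,m,1,1].
\end{equation}

\begin{lem}\label{ode}
For real $\psi$, let $F(r)=(H(r)-2+\alpha\psi)(1+r^q)/\alpha$. Then
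\begin{gather}
F'(a)=\psi h'-mB+aU+V=\psi h'+2aB-E_-,\label{F1}\\
rF''(r)+\alpha F'(r)\le J(r):=1+q\alpha/2+pT(r)+2\alpha r\qquad(0<r<1).\label{F2}
\end{gather}
If $F'(a)\ge0$ and $\gamma=0.36+0.11\alpha$, then
\begin{equation}\label{left}
F(a)-F(r)\ge(a-r)\bigl(F'(a)-\gamma J(a)\bigr)\qquad(a/2.28\le r\le a).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{H},
\[
F(r)=\psi(1+r^q)-\Gamma(r),\qquad\Gamma(r)=(1-r)T(r)+(1-r^2)T(1-r)/r .
\]
Differentiation gives \eqref{F1}. Next, $T(1-r)/r=1-\sum_{j\ge2}t_jr^{j-1}$,
where the $t_j$ are positive and decreasing, $t_2=q/2$ and $t_3\le1/6$. So
$(1-r^2)T(1-r)/r$ is $1-t_2r-(1+t_3)r^2$ plus higher terms with positive
coefficients. The operator $\mathcal L=r\partial_r^2+\alpha\partial_r$
annihilates $1$ and $r^q$, and satisfies $\mathcal LT=-1$ and
$\mathcal L(rT)=pT-3r$. Hence
\[
\mathcal LF\le1+pT(r)-3r+q\alpha/2+2(1+\alpha)(1+t_3)r\le J(r).
\]

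The function $J$ increases on $(0,a]$, and
$(r^\alpha F')'=r^{\alpha-1}\mathcal LF$. For $z=a/r\ge1$, integration gives
\[
F'(r)\ge z^\alpha F'(a)-J(a)\frac{z^\alpha-1}\alpha
\ge F'(a)-J(a)\bigl(q\log z+\alpha(z-1)\bigr),
\]
because $(z^\alpha-1)/\alpha$ is convex in $\alpha$. Over $r\in[a/\lambda,a]$,
the averages of $\log z$ and $z-1$ are $1-\frac{\log\lambda}{\lambda-1}$ and
$\frac{\lambda\log\lambda}{\lambda-1}-1$. For $\lambda\le2.28$ they are below
$0.36$ and $0.47$. This proves \eqref{left}.
\end{proof}

The next two lemmas compare $H(a)$ with the values $H(r_k)$. If
$r_k\le a<r_{k+1}$ and $k\ge1$, then $(k+1)/k\le2$ gives
\begin{equation}\label{cell}
r_k\ge\frac a{2+a},\qquad r_{k+1}\le\frac{2r_k}{1-r_k}.
\end{equation}

\begin{lem}\label{incr}
If $B(a)\le1$, then $H(r)<H(a)$ for $a/2.28\le r<a$.
\end{lem}
\begin{proof}
Take $\psi=\Gamma(a)/(1+a^q)$, so that $F(a)=0$. By \eqref{T} and \eqref{T2},
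$qT\ge a\ge L(1+T[m,1])$, which is equivalent to $\psi\ge m$. Moreover,
$h'-B=1-qB+\alpha(T+T(m))\ge\alpha(1+T+0.8a)$. So \eqref{F1} gives
\[
F'(a)\ge m(h'-B)+a+\frac q2\ge\frac{1+\alpha}2+0.72\alpha T+(1-0.43\alpha)a .
\]
By \eqref{T}, $pT=\alpha T+2qT\le\alpha T+2a+0.271$. Since $\gamma\le0.47$,
\[
F'(a)-\gamma J(a)\ge0.042+0.125\alpha+0.235\alpha^2
+(0.28-1.37\alpha-0.22\alpha^2)a .
\]
The right side is affine in $a$ and positive at $a=0$. At $a=0.28$ it exceeds
$0.12-0.26\alpha+0.17\alpha^2>0$. Now apply \eqref{left}.
\end{proof}

\begin{lem}\label{round}
If $B(a)\ge1$, then $E=\min\{E_-,E_+\}$ is positive. If also $r_k<a<r_{k+1}$ with
$k\ge1$, and $\Delta=(a-r_k)(r_{k+1}-a)/(r_{k+1}-r_k)$, then
\[
\kappa':=H(a)+\frac{\alpha E\Delta}{1+a^q}>\min\{H(r_k),H(r_{k+1})\}.
\]
\end{lem}
\begin{proof}
\emph{Step 1: Bounds for $E_\pm$.}
If $a\ge1/9$, then \eqref{T} gives $\zeta<1.22$ and $T>0.24$, so $B<1$. Hence
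$a<1/9$ and $T\ge2.19a$. By \eqref{E}, $E_-\ge L-2a-0.7>0$.

Put $J=J(a)$ and $J_1=J+p/9+5\alpha a/2$; then $J_1\le4J/3$. Since
$e^{-2}\log\frac94<\frac19$, \eqref{T} shows that $J(r)\le J_1$ for $r\le9a/4$.
By \eqref{cell}, this covers $[r_k,r_{k+1}]$, and $r_{k+1}/r_k\le9/4$.

Let $X=T[m,m,1,1]\ge(1-\alpha^2)/6$. As $T'''$ decreases,
$V=q/2+a(X+T[m,1,1,1])\le q/2+2aX$. Also $U\ge1+T+\alpha a-1/72$. Hence
\begin{align*}
E_+&\ge U-q/2+mX\ge T+0.634+0.5\alpha-0.149\alpha^2+\alpha a,\\
(\tfrac12+\tfrac\alpha8)J_1&\le(1-\tfrac\alpha4)T+0.612+0.348\alpha-0.2\alpha^2
+2.82\alpha a .
\end{align*}
The difference is at least $0.022+\alpha(0.152+T/4-1.82a)>0$. Thus
\begin{equation}\label{Eplus}
E_+>(\tfrac12+\tfrac\alpha8)J_1 .
\end{equation}

Next, $h'\ge1+\alpha(1+T)$ and $2aB=2qT-2a(1+T+T(m))$. Therefore
\[
h'+2aB\ge0.753+\alpha+(p-\tfrac29)T,\qquad
2\gamma J\le(0.72+0.22\alpha)(1+pT)+0.52\alpha .
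\]
Since $(0.28-0.22\alpha)(2-\alpha)-\frac29\ge-0.17\alpha$ and $T\le1$, we obtain
\begin{equation}\label{Lam}
h'+2aB>2\gamma J .
\end{equation}

\step{Step 2: Setting up a contradiction.}
Suppose that the inequality for $\kappa'$ fails, and take
$\psi=(2-\kappa')/\alpha$. Then $F(r_k)\ge0$, $F(r_{k+1})\ge0$ and
$F(a)=-E\Delta$. Apply Lemma~\ref{minor} with $x=m$ to the measure on $\{-a,1\}$,
whose variance is $a\ge\Delta$. It gives $\kappa'\le p$, so $\psi\ge1$.

Let $\Phi=(\beta r^q-r)/\alpha+\text{const}$ vanish at $r_k$ and $r_{k+1}$, so
that $\beta=1/h[r_k,r_{k+1}]$ and $\mathcal L\Phi=-1$. By \eqref{F2},
$F+J_1\Phi$ is a concave function of $r^q$, and hence is nonnegative on
$[r_k,r_{k+1}]$. As $h'''>0$, the ratio $\Phi(a)/\Delta$ is at most its limit as
$a\downarrow r_k$. Using the convexity of $h'$,
\[
\frac{\Phi(a)}\Delta\le\frac1\alpha\Bigl(\frac{h'(r_k)}{h[r_k,r_{k+1}]}-1\Bigr)
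\le\frac{(13/8)^\alpha-1}\alpha\le q\log\frac{13}8+\frac{5\alpha}8
<\frac12+\frac\alpha8 .
\]
Therefore $E<(\frac12+\frac\alpha8)J_1\le2\gamma J$. By \eqref{Eplus}, $E=E_-$.
By \eqref{F1} and \eqref{Lam}, $\Lambda:=F'(a)+E$ exceeds $2\gamma J$, and so
$F'(a)>0$.

\step{Step 3: Comparison with both endpoints.}
Put $d_0=a-r_k$, $d_1=r_{k+1}-a$ and $\varphi=d_0/(d_0+d_1)$. For
$a\le r\le r_{k+1}$, integration of \eqref{F2} gives
$F'(r)\le F'(a)+J_1(r-a)/a$. This bound and \eqref{left} yield, respectively,
\[
(1+\varphi)E\le\Lambda+\frac{J_1d_1}{2a},\qquad\Lambda-\varphi E\le\gamma J .
\]
Eliminating $E$, and using $\varphi d_1=(1-\varphi)d_0$, we get
\[
\Lambda\le(1+\varphi)\gamma J+(1-\varphi)\frac{J_1d_0}{2a}\le2\gamma J,
\]
because $d_0/a\le10/19$ by \eqref{cell}, and $J_1\le4J/3$. This is a
contradiction.
\end{proof}

\subsection{Completion of the proof}
Return to the maximizer, with $b=1$ and $a<a_q$. Centering gives
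$Z_2/n\ge r_1=1/(n-1)$. The numbers $u_j=(x_j+a)/L$ lie in $[0,1]$ and have sum
$na/L$. By concavity, $\sum_ju_j(1-u_j)$ is smallest when at most one $u_j$ is
different from $0$ and $1$. So \eqref{var} gives, for $r_k\le a<r_{k+1}$,
\begin{equation}\label{lattice}
\Delta\le\Var\nu\le a-r_1 .
\end{equation}

\step{Case 1: $B(a)\ge1$.}
By Lemma~\ref{minor} with $x=m$, we have
$\kappa\ge H(a)+\alpha E\Var\nu/(1+a^q)$. Lemma~\ref{round}, \eqref{lattice} and
\eqref{upper} then force $a=r_k$ and $\Var\nu=0$.

\step{Case 2: $B(a)<1$.}
Choose $x=1-\varepsilon\in[m,1-r_1]$ minimizing $M[-a,x]$, and let $Q$ be as in
Lemma~\ref{minor} with $E=\min\{0,M[x,x,-a]\}$. If $M[x,x,-a]>0$, then $x=m$ and
$\int Q\,d\nu=M(m)$. Otherwise $Q$ is the chord of $M$ through $-a$ and $x$, plus
$E(\xi+a)(\xi-x)$. The last term has integral $E(\Var\nu-a+\varepsilon)$. This is
nonnegative by \eqref{lattice}, because $E<0$ implies $\varepsilon=r_1$. In
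either case, $\kappa\ge H(a,\varepsilon)$.

Since $B(r)\to\infty$ as $r\to0$, there is a largest $a_0<a$ with $B(a_0)=1$. Put
$r=\max\{\varepsilon,a_0\}$, and let $r_i$ be the largest of the numbers
$r_1,r_2,\dots$ not exceeding $r$. Then
\[
\kappa\ge H(a,\varepsilon)\ge H(r,\varepsilon)\ge H(r)\ge H(r_i)\ge\kappa .
\]
The second inequality is Lemma~\ref{mono}. The third is trivial if
$r=\varepsilon$. If $r=a_0$, it follows from Lemma~\ref{minor} at $a_0$, where
$E_->0$. The fourth is Lemma~\ref{incr} with \eqref{cell}.

All these inequalities are therefore equalities. Lemma~\ref{mono} gives $r=a$, so
$\varepsilon=a$ and $x=m$. By the strictness in Lemma~\ref{minor},
$\nu=\delta_m$. The maximizer is binary in both cases. \qed

\section{Proof of Theorem~\ref{super}}\label{s5}

Now $q>1$. Put $\epsilon=q-1$, $k=\lfloor n/2\rfloor$ and $s=1/n$, and scale so
that $a=1-t$ and $b=1+t$. Thus $\sum_j(x_j-t)=-nt$. We must show that the
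maximizer is binary of type $k$.

\begin{lem}\label{family}
If $n$ is odd and both $-a$ and $b$ have multiplicity at least $k$, then the
maximizer is binary of type $k$.
\end{lem}
\begin{proof}
The remaining zero is $t-nt\ge-a$, so $t\le s$, and we must show that $t=s$. For
$t<s$, the measure $\mu$ has mass $(1-1/k)/2$ at each of $\pm1$, and two further
atoms. By \eqref{mu}, these are the roots of $y^2+2kty-s$. With
$w=\sqrt{s+k^2t^2}$, $u=w+(k-1)t$ and $v=w-(k-1)t$, we get
\[
C=1-\frac1k+\frac1{kn}\,\frac{h[-u,v]}{h[-a,b]}.
\]
At $t=s$ the right side equals $R_{n,p}(k)$. So it suffices to show that it
increases strictly on $[0,s]$.

Put $\chi=\frac12\log(u/v)$ and $\varphi=\frac12\log(b/a)$. Then
\[
\frac{h[-u,v]}{h[-a,b]}=\Bigl(\frac{uv}{ab}\Bigr)^{\epsilon/2}
\frac{\cosh q\chi}{\cosh\chi}\cdot\frac{\cosh\varphi}{\cosh q\varphi},
\qquad uv=s+(2k-1)t^2 .
\]
Since $w\le(k+1)s$ and $uv\le4ks^2$, we have
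\[
\chi'=\frac{(k-1)s}{w\,uv}\ge\frac{k-1}{1-s^2}\ge\varphi',
\]
and hence $\chi\ge\varphi$. Thus
$\Omega(q)=\chi'\tanh q\chi-\varphi'\tanh q\varphi$ is nonnegative. The concavity
of $\tanh$ gives $\Omega(q)-\Omega(1)\ge-\epsilon t\varphi'$. The logarithmic
derivative of the ratio is therefore
\[
\frac{\epsilon(uv)'}{2uv}+\epsilon t\varphi'+q\Omega(q)-\Omega(1)
\ge\frac{\epsilon(uv)'}{2uv}>0\qquad(t>0).\qedhere
\]
\end{proof}

\subsection{The range $p>3$}

\begin{lem}\label{one}
At most one zero, counted with multiplicity, lies in $(-a,b)$.
\end{lem}
\begin{proof}
We have $g'(x)=2\int h[x,x,x,\xi]\,d\rho-(p-\kappa)h'(x)$, and
\[
2h[x,x,x,\xi]=\int_0^1(1-\theta)^2h'''\bigl((1-\theta)x+\theta\xi\bigr)\,d\theta .
\]
The substitution $\theta/(1-\theta)=|x|u$ gives, for $x\ne0$,
\[
\frac{g'(x)}{h'(x)}+p-\kappa=\frac{(q-1)(q-2)}{|x|}
\int\!\!\int_0^\infty\frac{|\sgn x+u\xi|^{q-3}}{(1+|x|u)^{q+1}}\,du\,d\rho(\xi).
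\]
On each half-line this decreases strictly in $|x|$, and it tends to $\infty$ as
$x\to0$. So $g$ increases on an interval around $0$ and decreases on either side
of it. By Lemma~\ref{EL}, at most one value $x_0\in(-a,b)$ is a zero, and
$g'(x_0)>0$. For $x_0=0$, note that $g'(0)=2\int|\xi|^{q-3}d\rho$.

Suppose that $x_i=x_j=x_0$ with $i\ne j$, and move these zeros at speeds $1$ and
$-1$. Then $A$ moves at speed $f\tilde f^T+\tilde ff^T$, where now
$f=(e_i-e_j)/\sqrt2$ and $\tilde f=\Pi(e_i+e_j)/\sqrt2$. We have $Af=x_0f$. The
spectral measure of $\tilde f$ is $2\,d\rho/(n(\xi-x_0)^2)$ plus an atom at
$x_0$, with total mass $c$. The derivative of $h(A)$ is the Schur product with
the divided differences of $h$ at the eigenvalues \cite[Theorem V.3.3]{Bha}.
Together with \eqref{rho}, this shows that the second derivative of
$(W_p-CZ_p)/p$ is
\[
2\langle h[x_0,A]\tilde f,\tilde f\rangle-2Ch'(x_0)=\frac2n\,g'(x_0)>0 .
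\]
This is impossible at a maximum.
\end{proof}

If $n$ is odd and $t<s$, then $-1<\sum_j(x_j-t)\le0$. By Lemma~\ref{one}, both
extreme zeros then have multiplicity at least $k$, and Lemma~\ref{family}
applies. In all other cases $a/b\le r_k$.

Since $h'$ is strictly convex, so is the integrand in \eqref{pair}. Jensen's
inequality gives $\kappa\ge H(a/b)$, with equality only if $\Var\nu=0$. By
\eqref{upper}, it remains to check that $H$ is strictly decreasing. Put
$\phi(r)=h[1-r,1]$. For $q\ge2$, Bernoulli's inequality gives
\[
\phi(r)\ge2-r,\qquad-\phi'(r)=\frac{1-(1-r)^{\epsilon}(1+\epsilon r)}{r^2}\ge1 .
\]
So \eqref{H} yields $H'(r)\le1-(1+4r-3r^2)/(1+r^2)<0$ for $0<r<1$.

\subsection{The range $2<p\le3$}
Here $0<\epsilon\le1$, and $h'$ is concave on $[0,\infty)$. Write $\xi=t+y$, and
put
\[
D=h[-a,b],\quad R(y)=h[-a,\xi,b],\quad M_2=\int y^2d\nu,\quad
\delta=\frac{b^\epsilon-a^\epsilon}2,\quad\lambda(x)=\frac{1-x^\epsilon}\epsilon .
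\]
Identity \eqref{pair} becomes
\begin{equation}\label{yR}
(\kappa-2)D=2\int yR(y)\,d\nu,\qquad\int y\,d\nu=t .
\end{equation}
Put $\omega_0=h[t,b]-D$, $\omega_1=h'(b)-h[t,b]$ and
$\beta_i=\omega_i/(\epsilon D)$. Explicitly,
\[
\omega_0=\frac{b^q-a^q}2-t^q=a\delta+t(b^\epsilon-t^\epsilon),\qquad
\omega_1=\epsilon b^\epsilon-t(b^\epsilon-t^\epsilon).
\]
We use the elementary bounds
\begin{gather*}
1\le D\le\min\{b^\epsilon,1+\epsilon t^2\},\qquad\delta\ge\epsilon t,\qquad
\frac{b^q-a^q}2\le qt,\\
1-x\le\lambda(x)\le\log\frac1x,\qquad t\log\frac bt\le\sqrt{t/b}.
\end{gather*}
They give $\omega_1\ge\epsilon b^\epsilon(1-\sqrt{t/b})$ and
\begin{equation}\label{beta}
\frac{t(1-t^2/2+\lambda(t))}{1+t^2}\le\beta_0\le t\Bigl(1+\log\frac1t\Bigr),\qquad
\beta_1\ge1-\sqrt{t/b},\qquad\beta_0+\beta_1\ge1+\frac{at}{1+t^2}.
\end{equation}

\begin{lem}\label{lower}
If $\beta_1\ge\beta_0$, then
$(\kappa-2)/\epsilon\ge2t\beta_0+(\beta_1-\beta_0)M_2$. Otherwise
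$(\kappa-2)/\epsilon\ge2t\beta_1$.
\end{lem}
\begin{proof}
For $y\ge-t$, the function $(1+y)R(y)=h[\xi,b]-D$ is concave, and it agrees with
$\omega_0+\omega_1y$ at $y=0$ and $y=1$. Hence
\begin{equation}\label{pos}
yR(y)\ge\frac{y(\omega_0+\omega_1y)}{1+y}\quad(-t\le y\le1),\qquad
a\delta\le\omega_0-t\omega_1 .
\end{equation}
The second inequality is the case $y=-t$, where $R=\delta$. For $y\le-t$,
concavity similarly gives
\begin{equation}\label{neg}
R(y)=\frac{D-h[-a,\xi]}{1-y}\le\frac{b\delta-\epsilon a^{\epsilon-1}|\xi|}{1-y}.
\end{equation}

Suppose that $\omega_1\ge\omega_0$, so that $\delta\le\omega_0$. We claim that
$yR\ge\omega_0y+(\omega_1-\omega_0)y^2/2$ on $[-1,1]$. For $y\ge-t$ this follows
from \eqref{pos}. For $y\le-t$, the right side of \eqref{neg} is convex and
equals $R$ at $-t$. It is therefore enough to check that it is at most
$\omega_0+(\omega_1-\omega_0)y/2$ at $y=-1$. This reduces to
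$q\delta\le2\omega_0$, which holds.

Suppose that $\omega_1<\omega_0$. We claim that $yR$ lies above the line
$\omega_1y+(\omega_0-\omega_1)(y-t)/(2a)$. For $y\ge-t$, use \eqref{pos} and the
chord of the concave function $y/(1+y)$. For $y\le-t$, \eqref{neg} gives
\[
yR\ge\frac{b\delta y}{1-y}\ge-t\delta+\frac\delta b\,(y+t).
\]
So it is enough that the line have slope at least $\delta/b$. By \eqref{pos}, its
slope is at least $(\omega_1+\delta)/2$. This suffices, because
\[
\frac{a\delta}b\le\epsilon b^\epsilon\frac a{2b}\log\frac ba
\le\frac{\epsilon b^\epsilon}{2e}\le\omega_1 .
\]
In both cases, integrate and use \eqref{yR}.
\end{proof}

If $n$ is even, then $\kappa\le H(1)=2$. Lemma~\ref{lower} and \eqref{beta} force
$t=0$ and $M_2=0$, as required.

Let $n$ be odd, and put $\gamma_n=(H(r_k)-2)/\epsilon$, so that
$(\kappa-2)/\epsilon\le\gamma_n$. The right side of \eqref{yR} at $t=y=s$ gives
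\begin{equation}\label{gam}
\gamma_n\le\frac{2s^2(1+s^2+2\lambda(2s))}{1-s^2},\qquad\text{so}\quad
\gamma_5<0.24,\quad\gamma_n<1.03s\quad(n\ge7).
\end{equation}
In particular, $p-\kappa>0.76\epsilon$.

\begin{lem}\label{gap}
Rescale, and reflect if necessary, so that the extreme zeros are $1$ and
$-\varrho$, where $\varrho>0$ is arbitrary. Then every zero $x\in(0,1)$ satisfies
$\varrho^3(1+x)>13x^2$.
\end{lem}
\begin{proof}
Since $g(x)=g(1)$,
\[
(p-\kappa)\int_x^1qy^{q-1}dy=\int_x^1\!\!\int2h[y,y,y,\xi]\,d\rho(\xi)\,dy .
\]
The atoms $\xi\ge0$ contribute at most zero. For $v>0$, we have
$v^q\le(1-\epsilon)v+\epsilon v^2$, and so
\[
2h[1,1,1,-v]=\frac{2(v^q+1)-2q(1+v)+q\epsilon(1+v)^2}{(1+v)^3}
\le\frac{\epsilon(q+2)v^2}{(1+v)^3}\le\frac{4q\epsilon}9\,v .
\]
By homogeneity, $2h[y,y,y,-v]\le\frac49q\epsilon\,vy^{q-4}$. Also
$v(\varrho-v)\le\varrho^2/4$ and \eqref{rho} give
$\int_{\xi<0}|\xi|\,d\rho\le\varrho^3/4$. Finally, the average of $y^{-3}$ on
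$[x,1]$ with the increasing weight $y^{q-1}$ is at most its unweighted average,
$(1+x)/(2x^2)$. Hence
\[
0.76\epsilon<p-\kappa\le\frac{\epsilon\varrho^3(1+x)}{18x^2}.\qedhere
\]
\end{proof}

Since $a\le b$, Lemma~\ref{gap} shows that \emph{no zero lies in $[b/3,b)$}.
Centering shows that $b$ has multiplicity at most $k$.

\step{Step 1: The multiplicity of $b$ is $k$.}
Suppose that $x_k>-a$. Then $0\ge kb-(k-1)a+2x_k$, so $-x_k\ge b-a/2$. Thus
$x=-x_k/a\in[\frac12,1)$ and $\varrho=b/a\le x+\frac12$. But
$(x+\frac12)^3(1+x)\le8x^2$ on this interval, contrary to Lemma~\ref{gap}. So
$x_k=-a$, and Lemma~\ref{family} finishes the proof.

It remains to rule out that $b$ has multiplicity at most $k-1$. In that case,
\begin{equation}\label{count}
\sum_{x_j<b}(x_j+a)\ge na-2(k-1)=3-nt .
\end{equation}

\step{Step 2: We have $\beta_1\ge\beta_0$ and $t<\sqrt2\,s$.}
If $t\le0.22$, then \eqref{beta} gives $\beta_0<0.56<\beta_1$. If $t\ge0.22$,
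then $2t\beta_1\ge2t(1-\sqrt{t/b})>0.25>\gamma_n$, because the middle expression
increases in $t$. By Lemma~\ref{lower}, $\beta_1\ge\beta_0$, and hence
\[
\gamma_n\ge2t\beta_0\ge\phi(t):=\frac{2t^2(1-t^2/2+\lambda(t))}{1+t^2}.
\]
For $t\ge0.6$ we have $\phi>0.26$. On $(0,0.6]$ the function $\phi$ increases,
since
\[
\frac{t\phi'}\phi=\frac2{1+t^2}-\frac{t^2+t^\epsilon}{1-t^2/2+\lambda(t)}
>1.47-1.12 .
\]
Finally, $\phi(\sqrt2s)$ exceeds the first bound in \eqref{gam}. Indeed,
$\lambda(\sqrt2s)\ge\lambda(2s)$ reduces this to $1-7s^2-6s^2\lambda(2s)>0$,
which holds for $s\le1/5$. So $t<\sqrt2s<0.283$.

In this range, \eqref{beta} gives $\beta_0+\beta_1\ge1+0.66t$ and
$\beta_0\le\frac16+1.8t$. For any $M_0$ with $0\le M_0\le M_2$, Lemma~\ref{lower}
gives $\gamma_n\ge(\beta_0+\beta_1)M_0-2\beta_0(M_0-t)$. Therefore
\begin{equation}\label{last}
\gamma_n\ge\begin{cases}
M_0,&M_0\le t,\\
(\frac23-2.94t)M_0+\frac t3+3.6t^2,&M_0\ge t .
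\end{cases}
\end{equation}

\step{Step 3: The degrees $n\ge7$.}
Every zero $x_j<b$ satisfies $b-x_j\ge2/3$. By \eqref{var} and \eqref{count}, we
may take $M_0=2s-2t/3>1.05s$. The first line of \eqref{last} then contradicts
\eqref{gam}. The second line gives
\[
\gamma_n-1.03s\ge(0.303-5.88t)s-0.112t+5.56t^2 .
\]
The right side is affine in $s\in(t/\sqrt2,1/7]$, and it is nonnegative at
$s=t/\sqrt2$. At $s=1/7$ it exceeds $0.043-0.952t+5.56t^2$, whose discriminant is
negative. This again contradicts \eqref{gam}.

\step{Step 4: The degree $n=5$.}
Now $b$ is a simple zero. If $x_4<0$, then \eqref{var} and \eqref{count} allow
$M_0=b(0.6-t)+t^2=0.6-0.4t>t$. By \eqref{last},
$\gamma_5\ge0.4-1.7t+4.77t^2>0.24$, a contradiction.

Otherwise, rescale to $b=1$ and put $x=x_4\in[0,1/3)$. Apply \eqref{pair} to the
zeros $x$ and $1$. With $\tilde R(\xi)=h[x,\xi,1]$, it reads
\[
(\kappa-2)\,h[x,1]=\int\tilde R(\xi)\,(2\xi-1-x)\,d\nu_{x,1}.
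\]
The measure $\nu_{x,1}$ is negative on $(-1,x)$, and its only other atom
$\xi_*\in(x,1)$ has mass at least $1$. By convexity,
\[
\frac1{1-\xi_*}=\sum_{j\le4}\frac1{\xi_*-x_j}\ge\frac4{\xi_*+1/4},
\]
so $\xi_*\ge3/4$. Thus $(2\xi-1-x)\,d\nu_{x,1}$ is a positive measure of mass
$1+x$, with mass at least $\frac12-x$ at $\xi_*$.

Put $\theta=x\lambda(x)/(1-x)$, so that $0\le\theta\le\sqrt x\le(1+x)/2$. Then
\[
h[x,1]=1+\epsilon\theta,\qquad
\tilde R(1)=\frac{\epsilon(1-\theta)}{1-x}\ge\tilde R(-1)=\frac{\epsilon\theta}{1+x}.
\]
On $[0,1]$ we have $\tilde R\ge\tilde R(1)$, because $h'''\le0$. On $[-1,0]$, the
function $h[\xi,x]$ is a quotient of a convex function by a positive affine one,
so its maximum is at an endpoint, namely $\xi=-1$. Hence
$\tilde R\ge\tilde R(-1)$ there. It follows that
\[
\frac{\kappa-2}\epsilon\,(1+\theta)\ge\frac{\frac12-x}{1-x}(1-\theta)
+\frac{\frac12+2x}{1+x}\,\theta\ge\frac{1-\theta}4+\frac\theta2=\frac{1+\theta}4 .
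\]
So $\gamma_5\ge1/4$, contrary to \eqref{gam}. This proves Theorem~\ref{super}.
\qed

\end{document}
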